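\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\Fit{\mathsf{Fit}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Ordinal Embedding from Flawed Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Arias-Castro asked how many flawed comparisons ordinal embedding can tolerate. We answer this for points distributed uniformly on the sphere in $\R^d$, $d\ge3$, and flaws placed by an adversary. The critical fraction is of order $d^{-1/3}$. Below it, the worst error of an embedding that violates a fraction $\eta$ of the comparisons is of exact order $\eta+\eta^{3/2}d^{1/4}$. Above it, the error can be almost that of a constant map. An affine transformation, in contrast, always brings the embedding within $O(\eta)$ of the truth. The constants do not depend on $d$, the embedding is otherwise arbitrary, and a sample of size polynomial in $d/\eta$ suffices.
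\end{abstract}

\section{Introduction}

In ordinal embedding, or non-metric multidimensional scaling \cite{Sh62,Kr}, unknown points $x_1,\dots,x_n\in\R^d$ are observed only through comparisons such as $\|x_i-x_j\|<\|x_i-x_k\|$. One looks for points $p_1,\dots,p_n\in\R^d$ that reproduce as many of the comparisons as possible. The hope is that they agree with the $x_i$ up to a similarity, that is, a map $x\mapsto\lambda Ox+b$ with $\lambda>0$ and $O$ orthogonal.

When every comparison is reproduced, this hope is well founded. Shepard \cite{Sh66} argued for it in a continuum model. Kleindessner and von Luxburg \cite{KL} proved consistency from quadruple comparisons. Arias-Castro \cite{AC} covered triples and obtained rates, and Ellenberg and Jain \cite{EJ} found the optimal exponent on the line. Uniqueness has since been proved on all sets with nonempty interior \cite{ABK}, and on the sphere, the usual model for normalized data, by Coda and Arias-Castro \cite{CA}.

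Real comparisons contain mistakes, and \cite{AC} ends by asking how many can be tolerated. That question is our subject. Jain, Jamieson and Nowak \cite{JJN} give recovery bounds when the mistakes are independent and follow a known link function, and algorithms for contaminated comparisons have been proposed \cite{MXC}. For arbitrary mistakes we know of no recovery guarantee, even in a fixed dimension $d\ge2$. The same question arises when learned representations are compared. There the fraction of triples on which two representations agree is used as a measure of their alignment, with the uniqueness theorem of \cite{KL} as justification \cite{SGDS}. In that application the agreement is imperfect and $d$ is large, so the dependence on $d$ matters.

Our first result determines the tolerance on the sphere (Theorem~\ref{thm:threshold}). If an embedding violates a fraction $\eta\le cd^{-1/3}$ of the comparisons, then a similarity brings most points within $O(\eta+\eta^{3/2}d^{1/4})$ of their true positions, and both terms are needed. This error is $O(d^{-1/4})$ throughout that range. Once $\eta\ge Cd^{-1/3}$, the worst error is close to $1$, the radius of the sphere. The exponent has a simple explanation. Discarding $k$ coordinates spoils a fraction $\sqrt{k/d}$ of the comparisons. The freed coordinates can then be used to pull the data apart into $k$ equidistant clusters, which spoils a further fraction $1/k$ however far apart the clusters are. The two costs balance at $k=d^{1/3}$. The work lies in proving that no other way of destroying the geometry is cheaper.

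Our second result describes the embeddings on both sides of the threshold (Theorem~\ref{thm:structure}). After a similarity, each of them is accurate to $O(\eta)$ outside a subspace of dimension $O(\eta^2d)$. In particular, ordinal agreement implies affine alignment at the optimal rate $\eta$, uniformly in the dimension. (A different kind of dependence on dimension appears in \cite{ACL}, for worst-case sparse instances embedded in too few dimensions.)

Like \cite{Sh66,ABK,CA}, we work first in the continuum. Our third result transfers these bounds to random samples of polynomial size (Theorem~\ref{thm:sample}), which in high dimension are far from dense.

The main difficulty is that the distances involved in the violated comparisons are not controlled at all. Arguments that need every distance within a set of $d+1$ points to be right are therefore unavailable. We use an induction on the dimension of the bad subspace instead. It passes to exponentially small sets on which a low-rank kernel is bounded. This is in the spirit of work on zero rectangles in sparse low-rank matrices \cite{Lo,HMST}, and of the analysis of such small sets by Chakrabarti and Regev \cite{CR}.

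Section~\ref{sec:theory} contains the statements and the lower bounds, Section~\ref{sec:proofs} the proofs of the upper bounds, and Section~\ref{sec:discussion} some remaining questions.

\section{Theory}\label{sec:theory}

Throughout, $d\ge3$, $\Sp$ is the unit sphere of $\R^d$, and $\mu$ is its uniform distribution. Unless stated otherwise, $x,y,z$ are independent with law $\mu$. An \emph{embedding} is any measurable map $f:\Sp\to\R^d$. The fraction of comparisons that it violates is
\[
\viol(f)=\Pb\Big(\sign\big(\|f(x)-f(y)\|-\|f(x)-f(z)\|\big)\ne\sign\big(\|x-y\|-\|x-z\|\big)\Big).
\]
Ties created by $f$ count as violations, as they must if constant maps are to be excluded. A small set of points can be moved anywhere at little cost, so we measure the error on all but a fraction $\alpha$ of the points:
\[
\err_\alpha(f)=\inf\big\{\eps:\ \mu\{x:\|Sf(x)-x\|\le\eps\}\ge1-\alpha\text{ for some similarity }S\big\}.
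\]
Shrinking $f$ toward the origin shows that $\err_\alpha(f)\le1$.

We write $a\lesssim b$ when $a\le Cb$ for an absolute constant $C$, and $\lesssim_\alpha$ when $C$ may depend on $\alpha$. The Frobenius norm is $\|\cdot\|_F$. Projections are orthogonal, and the corank of a projection is the dimension of its kernel.

\subsection{The tolerance threshold}

Let $\Delta_\alpha(\eta,d)=\sup\{\err_\alpha(f):\viol(f)\le\eta\}$.

\begin{thm}\label{thm:threshold}
For each $\alpha\in(0,1/4]$ there are $c,C>0$ such that the following holds for all $d\ge3$ and $\eta\in(0,1]$.
\begin{itemize}
\item[(a)] If $\eta\le cd^{-1/3}$, then
$c\,(\eta+\eta^{3/2}d^{1/4})\le\Delta_\alpha(\eta,d)\le C\,(\eta+\eta^{3/2}d^{1/4})$.
\item[(b)] If $\eta\ge Cd^{-1/3}$, then $\Delta_\alpha(\eta,d)\ge d^{-1/(d-1)}=1-O(\log(d)/d)$.
\end{itemize}
\end{thm}

In particular, for fixed $d$ the error is of exact order $\eta$ as $\eta\to0$. The upper bound is proved in Section~\ref{sec:proof-threshold}, and we prove the lower bounds now. Let $t(x,y)=\sqrt d\,\ip xy$. Given $x$, this variable has a log-concave density and variance $1$, so its density is at most $1$.

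\begin{lem}\label{lem:viol}
Let $K(x,y)$ be a decreasing affine function of $\|f(x)-f(y)\|^2$ whose density given $x$ is at most $2$. Then $\viol(f)\lesssim\E\min(|K-t|,1)$.
\end{lem}

\begin{proof}
A violation forces $t(x,z)$ to lie between $t(x,y)$ and $K(x,y)$, or $K(x,y)$ to lie between $t(x,z)$ and $K(x,z)$. Condition on $x$ and use the two density bounds.
\end{proof}

\begin{lem}\label{lem:linear-lower}
For each $\eta\in(0,1]$ there is an embedding with $\viol(f)\le\eta$ and the following property. If $A$ is affine and $\|Af(x)-x\|\le\eps$ on a set of measure $3/4$, then $\eps\gtrsim\eta$.
\end{lem}

\begin{proof}
Let $R$ rotate $\lfloor d/2\rfloor$ mutually orthogonal planes by the angle $c_1\eta$. Let $f$ be the identity on one hemisphere and $R$ on the other. Lemma~\ref{lem:viol}, with $K=\sqrt d\,\ip{f(x)}{f(y)}$, gives $\viol(f)\le\eta$ when $c_1$ is small.

We claim that if $\|Mx+b\|\le\eps$ on a set of measure $1/4$, then $\|M\|_F\lesssim\eps\sqrt d$. Let $g$ be an independent standard Gaussian vector. Then $\Pb(|\ip g{Mx+b}|\le\eps)\ge1/6$. The Laplace transform of $\|M^\top g\|^2$ gives $\Pb(\|M^\top g\|\le\|M\|_F/20)\le\sqrt e/20<1/12$. So the density bound yields $1/6\le1/12+40\eps\sqrt d/\|M\|_F$, which proves the claim.

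Let $L$ be the linear part of $A$. The claim, applied to each hemisphere, bounds $\|L-I\|_F$ and $\|LR-I\|_F=\|L-R^\top\|_F$ by $O(\eps\sqrt d)$. Finally, $\|I-R^\top\|_F\gtrsim\eta\sqrt d$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:threshold}]
Let $d\ge6$, $2\le k\le d/2$ and $\rho>0$. Write $x=(x',x'')\in\R^{d-k}\times\R^k$. Let $j(x)$ be the index of the largest coordinate of $x''$, let $b_1,\dots,b_k$ be the standard basis of $\R^k$, and set
\[
f(x)=(\hat x,\ \rho\,b_{j(x)}),\qquad\hat x=x'/\|x'\|.
\]
The class $j(x)$ is uniform and independent of $\hat x$. Apply Lemma~\ref{lem:viol} with $K=\sqrt d\,\ip{\hat x}{\hat y}+\rho^2\sqrt d\,\one\{j(x)=j(y)\}$. Since $\ip xy=\|x'\|\|y'\|\ip{\hat x}{\hat y}+\ip{x''}{y''}$, we get
\begin{equation}\label{eq:example}
\viol(f)\lesssim\sqrt{k/d}+\min(1,\rho^2\sqrt d)/k.
\end{equation}
Suppose that $\|\lambda Of(x)+b-x\|\le\eps$ on a set $W$ of measure at least $3/4$.

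For (b), we may assume that $d$ is large. Take $k=\lceil d^{1/3}\rceil$, so that $\viol(f)\lesssim d^{-1/3}$ for every $\rho$. Suppose $\eps\le d^{-1/(d-1)}$. The set $W$ meets two classes, so $\sqrt2\lambda\rho\le4$, and the image of each class under $\lambda Of$ has diameter at most $6/\rho$. Thus $W$ is covered by $k$ balls of radius $\eps+6/\rho$. A ball of radius $r<1$ has $\mu$-measure at most $r^{d-1}/2$. Since $k\le d$, this is a contradiction when $\rho$ is large.

For (a), Lemma~\ref{lem:linear-lower} gives $\Delta_\alpha\gtrsim\eta$. Take $k=\lfloor c_1\eta^2d\rfloor$ with $c_1$ small. If $k<2$, then $\eta^{3/2}d^{1/4}\lesssim\eta$ and we are done. Otherwise take $\rho^2=c_1\eta k/\sqrt d\le1$, so that $\viol(f)\le\eta$ by \eqref{eq:example}. Suppose $\eps\le1/2$. The set $W$ contains two antipodal points, so $1\le\lambda(2+2\rho)$ and $\lambda\ge1/4$. With probability at least $8/9$, the last $k$ coordinates of $O^\top x$ have norm at most $3\sqrt{k/d}$. Hence $W$ contains two such points in different classes, and comparing them gives $\sqrt2\lambda\rho\le2\eps+6\sqrt{k/d}$. Therefore $\Delta_\alpha\ge\rho/6-3\eta$, where $\rho\gtrsim\eta^{3/2}d^{1/4}$. Together with $\Delta_\alpha\gtrsim\eta$, this proves the lower bound.
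\end{proof}

\subsection{What survives above the threshold}

In the last example the damage is confined to a small subspace. This is always the case.

\begin{thm}\label{thm:structure}
For each $\alpha\in(0,1/4]$ there is $C$ such that the following holds for all $d\ge3$ and $\eta\in(0,1]$. If $\viol(f)\le\eta$, then there are a similarity $S$ and a projection $\Pi$ of corank at most $C\eta^2d$ such that
\[
\mu\big\{x:\|\Pi(Sf(x)-x)\|\le C\eta\big\}\ge1-\alpha .
\]
\end{thm}

\begin{cor}\label{cor:affine}
If $\viol(f)\le\eta$, then there is an affine map $A$ such that $\|Af(x)-x\|\lesssim_\alpha\eta$ on a set of measure at least $1-\alpha$. The order $\eta$ is optimal for every $d\ge3$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:structure} with $\alpha/2$, take $A=\Pi S$, and note that $\E\|x-\Pi x\|^2\le C\eta^2$. Optimality is Lemma~\ref{lem:linear-lower}.
\end{proof}

\subsection{Finite samples}

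For points $p_1,\dots,p_n$ matched with $x_1,\dots,x_n$, define the violated fraction as above, with the empirical distribution of the $x_i$ in place of $\mu$.

\begin{thm}\label{thm:sample}
For each $\alpha\in(0,1/4]$ there are $c,C>0$ with the following property. Let $\eta\in(0,1]$, let $n\ge(d/\eta)^C$, and let $x_1,\dots,x_n$ be iid from $\mu$. With probability at least $1-e^{-\sqrt n}$, every $p_1,\dots,p_n\in\R^d$ that violates at most a fraction $\eta$ of the comparisons satisfies the following.
\begin{itemize}
\item[(a)] The bounds of Theorem~\ref{thm:structure} and Corollary~\ref{cor:affine} hold for the empirical distribution, with $f(x_i)=p_i$.
\item[(b)] If $\eta\le cd^{-1/3}$, then some similarity $S$ satisfies $\|Sp_i-x_i\|\le C(\eta+\eta^{3/2}d^{1/4})$ for at least $(1-\alpha)n$ indices $i$.
\end{itemize}
\end{thm}

Suppose now that an adversary who sees the sample alters a fraction $\eta/2$ of the comparisons. Any embedding that fits the altered data at least as well as the true configuration violates at most a fraction $\eta$ of the true comparisons, so Theorem~\ref{thm:sample} applies to it. Conversely, an adversary with budget $Cd^{-1/3}$ can report the comparisons of the clustered configuration above. That configuration is then an \emph{exact} embedding of the data.

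\subsection{Quadruple comparisons and the ball}

Theorems~\ref{thm:threshold} and~\ref{thm:structure} remain true if $\viol$ counts comparisons between two independent pairs. Indeed, Lemma~\ref{lem:viol} has the same proof. The upper bounds use $\viol$ only through Lemma~\ref{lem:link} below, whose proof for quadruples is immediate, as noted there.

The threshold is also the same for the uniform distribution on the unit ball, which falls within the setting of \cite{AC}. Partition $\Sp$ into small cells, and let $T$ map each cell onto the cone over it by an isomorphism of measure spaces. A uniform point of the ball is at expected distance $O(1/d)$ from $\Sp$. So, for a fine partition, $\E\|Tx-x\|\lesssim1/d$, and by the density bound for $t$ the map $T$ changes a fraction $O(d^{-1/2})$ of the comparisons. Composing with $T$ or $T^{-1}$ carries over the upper bounds when $\eta\ge d^{-1/2}$, and the failure above the threshold.

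\section{More proofs}\label{sec:proofs}

\emph{In this section we rescale $\Sp$ to have radius $\sqrt d$}, so that $\E\,xx^\top=I$. Accordingly we set
\[
t(x,y)=\ip xy/\sqrt d,\qquad D(x,y)=\|f(x)-f(y)\|^2 .
\]
The upper bounds rest on two propositions. The first is purely metric.

\begin{prp}\label{prp:metric}
For each $\alpha\in(0,1/2)$ there is $\delta_\alpha>0$ with the following property. Suppose that $\sigma>0$, $\beta\in\R$ and
\[
\Pb\big(|D(x,y)-\beta+2\ip xy|>\sigma\big)\le\delta_\alpha .
\]
Then, after composing $f$ with an isometry, there are a projection $\Pi$ of corank $\lesssim_\alpha\sigma^2$ and a set $\Omega$ with $\mu(\Omega)\ge1-\alpha$ on which $\|\Pi(f(x)-x)\|\lesssim_\alpha\sigma$. Moreover, $H(x,y)=\ip{\Pi f(x)}{\Pi f(y)}-\ip xy$ satisfies $\E[H^2\one_{\Omega\times\Omega}]\lesssim_\alpha\sigma^2$.
\end{prp}

The second turns ordinal information into metric information. It gives no bound on $\beta$, which can be arbitrarily large in the clustered example.

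\begin{prp}\label{prp:linear}
For each $\delta>0$ there are $c_\delta,C_\delta>0$ with the following property. If $\viol(f)\le\eta$ and $0<\eta\le c_\delta$, then after rescaling $f$ there is $\beta$ such that
\[
\Pb\big(|D(x,y)-\beta+2\ip xy|>C_\delta\,\eta\sqrt d\,\big)\le\delta .
\]
\end{prp}

For small $\eta$, Theorem~\ref{thm:structure} follows by combining the two with $\delta=\delta_\alpha$. For $\eta$ bounded below it holds with $\Pi=0$.

\subsection{Auxiliary results}

A \emph{kernel of rank at most $k$} is a function $\ip{b(x)}{c(y)}$, where $b$ and $c$ are measurable maps into $\R^k$. No integrability is assumed. We write $\E_A$ for expectation conditional on a set $A$. We use the following standard facts.

\medskip\noindent{\bf The law of $t$.}
The variable $t(x,y)$ is independent of $x$, and it is also independent of $y$. Hence
\begin{equation}\label{eq:marginal}
\Pb\big((x,y)\in\Omega\times\Omega\mid t\big)\ge1-2\mu(\Sp\setminus\Omega).
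\end{equation}
Its density is proportional to $(1-t^2/d)^{(d-3)/2}$, is at most $1$, and tends to the standard normal density as $d\to\infty$. Its even moments are at most the normal ones, so $\Pb(|t|>s)\le2e^{-s^2/2}$. Let $\Phi$ be its distribution function, and let $I_\delta=\Phi^{-1}([\delta,1-\delta])$. On $I_\delta$ the density is $\gtrsim\delta$, by log-concavity, and $|t|\le(1-2\delta)\sqrt d$.

\medskip\noindent{\bf Spherical harmonics} \cite{AH}.
Let $P_k$ be the Gegenbauer polynomials, normalized by $P_k(1)=1$, and let $N_k$ be the dimension of the space of harmonics of degree $k$. Then $N_1=d$, and $N_k\ge\max(5,d^2/2)$ for $k\ge2$. A square-integrable function of $t$ has an expansion $\psi(t)=\sum_k\psi_k\sqrt{N_k}P_k(t/\sqrt d)$ with $\|\psi\|_2^2=\sum_k\psi_k^2$. By the Funk--Hecke formula, the kernel $\psi(t(x,y))$ acts on the harmonics of degree $k$ as multiplication by $\psi_k/\sqrt{N_k}$. Suppose that $\E\psi(t)=\E[t\psi(t)]=0$ and that $F$ is a kernel of rank at most $r$. The duality between the trace and operator norms then gives
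\begin{equation}\label{eq:rank}
|\E[F\psi(t)]|\le\frac{\sqrt{2r}}d\,\|F\|_2\|\psi\|_2 .
\end{equation}
This remains true when the first argument of $F$ includes, besides $x$, further random variables, jointly independent of $y$.

Averaging over $\{y:t(x,y)=s\sqrt d\}$ acts on degree $k$ as multiplication by $P_k(s)$. Laplace's formula says that $P_k(s)=\E(s+i\sqrt{1-s^2}\,\zeta)^k$, where $\zeta$ is a coordinate of a uniform unit vector of $\R^{d-1}$. It gives
\begin{equation}\label{eq:laplace}
P_k(s)^2\le s^2+(1-s^2)/(d-1),\qquad k\ge1 .
\end{equation}
Hence, for square-integrable $g$ with values in a Hilbert space,
\begin{equation}\label{eq:gap}
\E\big[\|g(x)-g(y)\|^2\mid t=s\sqrt d\,\big]\ge\tfrac14(1-s^2)\,\E\|g(x)-g(y)\|^2 .
\end{equation}

\medskip\noindent{\bf Transport.}
Both $\Sp$ and $\Sp\times\Sp$ have Ricci curvature at least $1/3$, so they satisfy Talagrand's transport inequality \cite{OV}. Thus, in either space, a uniform point $X$ of a set of measure $a>0$ can be coupled with a uniform point $X'$ of the whole space so that
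\begin{equation}\label{eq:transport}
\E\|X-X'\|^2\le6\log(1/a).
\end{equation}

\medskip\noindent{\bf VC classes} \cite{VW}.
Consider a class of sets of VC dimension at most $v\ge1$. With $n\ge Cv/\eps^2$ iid samples, all empirical frequencies are within $\eps$ of the true probabilities, except with probability $e^{-cn\eps^2}$. The class is covered by $(C/\eps)^{Cv}$ balls of radius $\eps$ in $L^1$. Here $c$ and $C$ are absolute constants.

\medskip
The next lemma removes the unbounded outliers of a low-rank kernel, at the price of restricting one variable to a small set.

\begin{lem}\label{lem:restrict}
Let $(\cX,\nu)$ be a probability space and $B$ a kernel of rank at most $k$ on $\cX\times\cX$. Let $\cG$ be a set of pairs of measure at least $1-\delta$, where $\delta\le10^{-4}$, and let $v>0$ satisfy $\E[B^2\one_\cG]\le v$. Then every set $G$ with $\nu(G)\ge1/2$ has a subset $A$ such that
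\[
\nu(A)\ge\tfrac14e^{-C\sqrt\delta\,k},\qquad\nu\{y:\E_AB(\cdot,y)^2\le Cv\}\ge0.95,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Assume $k\ge1$ and write $B=\ip{b(x)}{c(y)}$. Shrink $G$ so that $b$ is bounded on it and $\nu(G)\ge0.45$. Draw $y_1,\dots,y_n$ iid, with $n$ a large constant multiple of $k$, and let $J(x)=\{j:(x,y_j)\notin\cG\}$. We can fix a sample such that:
\begin{itemize}
\item the empirical frequency of every set $\{y:|\ip a{c(y)}|\ge s\}$ is within $0.01$ of its probability;
\item $\E|J(x)|\le10\delta n$ and $\E\sum_{j\notin J(x)}B(x,y_j)^2\le10nv$.
\end{itemize}
On a subset of $G$ of measure at least $1/4$, the last two quantities are at most $100\delta n$ and $100nv$. There are at most $e^{C\sqrt\delta k}$ sets of indices of size at most $100\delta n$. So $J(x)$ equals a fixed set $J$ on a further subset $A$ of the required measure.

Let $\Sigma=\E_Abb^\top$ and $q(y)=c(y)^\top\Sigma c(y)=\E_AB(\cdot,y)^2$, so that $\sum_{j\notin J}q(y_j)\le100nv$. Suppose that $\nu(q>\lambda^2)>0.05$, and draw $a\sim N(0,\Sigma)$. The set $\{y:|\ip a{c(y)}|\ge\lambda/2\}$ has expected probability at least $0.6\times0.05$, so its expected empirical frequency is at least $0.02$. By Chebyshev's inequality this frequency is at most $100\delta+400v/\lambda^2$. Hence $\lambda^2\le40000\,v$.
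\end{proof}

\begin{lem}\label{lem:independent}
Consider a sequence with $d\to\infty$, kernels $B$ on $\Sp\times\Sp$ of rank $o(d)$, and functions $\psi$ with $|\psi|\le1$. For every fixed function $\chi$ of bounded variation, the covariance of $\chi(B)$ and $\psi(t)$ tends to $0$.
\end{lem}

\begin{proof}
We may assume that $\chi$ is the indicator of a half-line and that $\E\psi(t)=0$. Fix $\eps>0$. The functions $\chi(B(x,\cdot))$ form a class of VC dimension $o(d)$. So $\Sp$ splits into $e^{o(d)}$ cells, on each of which $\chi(B(x,\cdot))$ is within $\eps$ in $L^1$ of a single indicator. After discarding cells of total measure at most $\eps$, each cell $A$ has measure $e^{-o(d)}$. For $x,x'$ independent and uniform in $A$, \eqref{eq:transport} gives $\E|\ip x{x'}|/d=o(1)$. By the Funk--Hecke formula and \eqref{eq:laplace},
\[
\E_y\big(\E_A\psi(t(\cdot,y))\big)^2=\sum_{k\ge1}\psi_k^2\,\E P_k(\ip x{x'}/d)=o(1),
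\]
uniformly over these cells. The covariance is therefore $O(\eps)+o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:metric}}

We pass to differences. In this subsection $x=(x_1,x_2)$ and $y=(y_1,y_2)$ range over $\cX=\Sp\times\Sp$, with the uniform measure $\nu$. Set
\[
\xi_x=\frac{x_1-x_2}{\sqrt2},\qquad u_x=\frac{f(x_1)-f(x_2)}{\sqrt2},\qquad\cE(x,y)=\ip{u_x}{u_y}-\ip{\xi_x}{\xi_y}.
\]
The kernel $-4\cE$ is the alternating sum of $D(x_i,y_j)-\beta+2\ip{x_i}{y_j}$ over $i,j\in\{1,2\}$. So $\Pb(|\cE|>\sigma)\le\delta$, where $\delta=4\delta_\alpha$ is as small as we wish. For a unit vector $a$, the variable $\ip a\xi$ has mean $0$, variance $1$, density at most $1$ and fourth moment at most $3$.

Say that $\Fit(m,\alpha)$ holds if there are an orthogonal matrix $O$ and a projection $\Pi$ of corank at most $m$ such that $\|\Pi(Ou-\xi)\|^2\le m$ with probability at least $1-\alpha$. Here $m$ is any positive real. Whenever we assume $\Fit(m,\alpha)$, we take $O=I$ and write
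\[
v=\Pi u,\qquad w=u-\Pi u,\qquad e=\Pi(u-\xi).
\]

Suppose that $\|e\|^2\le m$ on a set $G$. Remove from the range of $\Pi$ the eigenvectors of $\E[ee^\top\one_G]$ with eigenvalue above $1$. The corank is then at most $2m$, and
\begin{equation}\label{eq:H}
\E[H^2\one_{G\times G}]\lesssim m,\qquad\text{where }H(x,y)=\ip{v_x}{v_y}-\ip{\xi_x}{\xi_y}.
\end{equation}
Indeed, $H=\ip{e_x}{\xi_y}+\ip{\xi_x}{e_y}+\ip{e_x}{e_y}-\ip{\xi_x}{(I-\Pi)\xi_y}$, and on $G\times G$ each term has second moment at most $2m$. This uses only $\E\,\xi\xi^\top=I$.

We alternate between two steps. One improves $\alpha$ and loses a constant factor in $m$. The other improves $m$ by an arbitrarily large constant factor.

\begin{lem}\label{lem:boost}
If $m\ge\sigma^2$ and $\delta$ is small enough in terms of $\alpha$, then $\Fit(m,1/2)$ implies $\Fit(C_\alpha m,\alpha)$, where $C_\alpha$ depends only on $\alpha$.
\end{lem}

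\begin{proof}
By Markov's inequality, $\|v-\xi\|^2\le5m$ on a set $G$ of measure at least $1/4$. For all $x,y$,
\begin{equation}\label{eq:expand}
\ip{v_x}{e_y}+\ip{w_x}{w_y}=\cE(x,y)-\ip{v_x-\xi_x}{\xi_y}.
\end{equation}

Suppose first that $m\le1/8000$, so that $\Pi=I$ and $w=0$. For $y$ outside a set of measure $\alpha$, the right side of \eqref{eq:expand} is $\lesssim_\alpha\sqrt m$ in absolute value for all $x\in G$ outside a set of measure $0.02$. One such $x$ also satisfies $|\ip{\xi_x}{e_y}|\ge\|e_y\|/20$, since this fails with probability at most $0.1$. Then $|\ip{v_x}{e_y}|\ge\|e_y\|/40$, so $\|e_y\|\lesssim_\alpha\sqrt m$.

Now let $m>1/8000$. Draw $y_1,\dots,y_n$ iid, where $n=\lceil16C_0m/\alpha\rceil$ and $C_0$ is the absolute constant found below. Let $J(x)=\{j:|\cE(x,y_j)|>\sigma\}$. With probability at least $1-\alpha/2$ over the sample, the points $x\in G$ that satisfy
\[
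|J(x)|\le\sqrt\delta\,n,\qquad\sum_j\ip{v_x-\xi_x}{\xi_{y_j}}^2\lesssim_\alpha nm
\]
have measure at least $1/8$. Fix such a sample. For small $\delta$ there are at most $e^m$ possible sets $J(x)$. So $J(x)$ equals a fixed $J$ on a subset $A$ of these points with $\nu(A)\ge e^{-m}/8$.

By \eqref{eq:transport}, conditionally on $A$ we can write $v=\xi'+\zeta$, where $\xi'$ has the unconditional law of $\xi$ and $\E\|\zeta\|^2\lesssim m$. On a subspace of codimension $O(m)$ we have $\E\ip a\zeta^2\le\|a\|^2/4$. It follows that $\E_Avv^\top$ has $O(m)$ eigenvalues below $1/4$.

Let $\Gamma$ and $W$ be the matrices with rows $e_{y_j}$ and $w_{y_j}$, $j\notin J$. Let $Q$ project onto the orthogonal complement of the column space of $W$, which has dimension at most $m$. By \eqref{eq:expand}, $\|Q\Gamma v_x\|^2\lesssim_\alpha nm$ for every $x\in A$. Averaging over $A$ and using the eigenvalue bound, we obtain
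\[
\Gamma=\Gamma_0+Z,\qquad\rank\Gamma_0\le C_0m,\qquad\|Z\|_F^2\lesssim_\alpha nm,
\]
with $C_0$ absolute.

Let $L$ project onto the column space of $\Gamma_0$, so that $(I-L)\Gamma=(I-L)Z$. If $L_{jj}\le1/2$, row $j$ of this identity bounds the distance from $e_{y_j}$ to the span of the other $e_{y_i}$ by twice the norm of row $j$ of $(I-L)Z$. At most $2C_0m\le\alpha n/8$ indices have $L_{jj}>1/2$. So this distance is $\lesssim_\alpha\sqrt m$ for all but $\alpha n/2$ of the indices $1,\dots,n$.

By exchangeability, the same bound holds for $j=n$ with probability at least $1-\alpha$. Fix $y_1,\dots,y_{n-1}$ for which the conditional probability is at least $1-\alpha$, and remove the span of $e_{y_1},\dots,e_{y_{n-1}}$ from the range of $\Pi$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\theta\in(0,1)$, $m>0$ and $\nu(A)\ge\frac14e^{-\theta^2m}$. There is a bounded map $\varphi:A\to\R^d$ such that, for all unit vectors $a$ and all $N\subset A$,
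\[
\|\E_A\varphi\xi^\top-I\|_F^2\lesssim\theta m,\qquad\E_A[\ip a\varphi^2\one_N]\lesssim\theta+\nu(N\mid A)^{1/2}.
\]
In particular, $\|\E_Ag\varphi^\top\|_F^2\lesssim\E_A\|g\|^2$ for every vector-valued $g$.
\end{lem}

\begin{proof}
If $\theta^2m\le1$, then $\nu(A)\ge1/11$. The density bound shows that the eigenvalues of $\E_A\xi\xi^\top$ are $\gtrsim1$. Take $\varphi=(\E_A\xi\xi^\top)^{-1}\xi$ and use the bound on fourth moments.

Otherwise, by \eqref{eq:transport}, conditionally on $A$ we have $\xi=\xi'+\zeta$, with $\xi'$ as before and $\E\|\zeta\|^2\lesssim\theta^2m$. Let $Q$ project onto the eigenvectors of $\E\zeta\zeta^\top$ with eigenvalue at most $\theta$. Its corank is $O(\theta m)$. Take $\varphi=Q\xi$. The first bound follows from $\|\E\zeta\xi'^\top\|_F^2\le\E\|\zeta\|^2$ and $\|Q\,\E\zeta\zeta^\top\|_F^2\le\theta\,\E\|\zeta\|^2$. The second follows from $\E\ip a{Q\zeta}^2\le\theta$ and the fourth moments of $\xi'$.

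The last assertion is the dual form of the second bound with $N=A$.
\end{proof}

\begin{lem}\label{lem:contract}
Let $\theta\in(0,1)$, $m\ge\sigma^2$ and $\delta\le c\theta^4$. Then $\Fit(m,0.01)$ implies $\Fit(C(\theta m+\sigma^2),1/2)$. Here $c$ and $C$ are absolute constants.
\end{lem}

\begin{proof}
Put $s^2=\theta m+\sigma^2$. Arrange \eqref{eq:H} with $\nu(G)\ge0.99$. On $G\times G$ we have $\cE=H+B$, where $B=\ip{w_x}{w_y}\one_G(x)\one_G(y)$ has rank at most $2m$. Thus $\E[B^2\one\{|\cE|\le\sigma\}]\lesssim m$. Choose $G_0\subset G$ of measure at least $0.97$ on which $u$ is bounded and
\begin{equation}\label{eq:rows}
\nu\{y:|\cE(x,y)|>\sigma\}\le\sqrt\delta,\qquad\E_y[H(x,y)^2\one_G(y)]\lesssim m.
\end{equation}

\medskip\noindent{\bf A linear decoder.}
Take any subset of $G_0$ of measure at least $1/2$. Lemma~\ref{lem:restrict} provides a subset $A$ of it with $\nu(A)\ge\frac14e^{-\theta^2m}$. Let $\varphi$ be given by Lemma~\ref{lem:dual}, and let $T=\E_Au\varphi^\top$. Then
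\[
T^\top u_y-\xi_y=(\E_A\varphi\xi^\top-I)\xi_y+\E_A[\varphi\,\cE(\cdot,y)].
\]
Let $N_y=\{x\in A:|\cE(x,y)|>\sigma\}$. By the two lemmas, \eqref{eq:rows} and Markov's inequality, there is $\Omega\subset G_0$ of measure at least $0.89$ such that, for $y\in\Omega$,
\[
\|(\E_A\varphi\xi^\top-I)\xi_y\|\lesssim s,\qquad\E_A\cE(\cdot,y)^2\lesssim m,\qquad\nu(N_y\mid A)\le100\sqrt\delta .
\]
For such $y$ and a unit vector $a$, we split $A$ along $N_y$ and use the Cauchy--Schwarz inequality. This gives $|\E_A[\ip a\varphi\cE(\cdot,y)]|\lesssim\sigma+\sqrt{\theta m}$. Hence
\begin{equation}\label{eq:decode}
\|T^\top u_y-\xi_y\|\lesssim s,\qquad y\in\Omega .
\end{equation}

\medskip\noindent{\bf The decoder is nearly orthogonal.}
Run the construction inside $G_0$ to get $A_1,T_1,\Omega_1$, and then inside $\Omega_1$ to get $A_2,T_2,\Omega_2$. Let $A_3=\Omega_1\cap\Omega_2$ and $T_3=\E_{A_3}u\varphi^\top$, with $\varphi$ again from Lemma~\ref{lem:dual}. For $i<j$ we have $A_j\subset\Omega_i$. So \eqref{eq:decode} and Lemma~\ref{lem:dual} give $\|T_i^\top T_j-I\|_F\lesssim s$.

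Write $M\equiv M'$ when $\rank(M-M')\lesssim s^2$. Discarding the singular values of $T_i^\top T_j-I$ that exceed $1/2$, we get $T_i^\top T_j\equiv M_{ij}$, where $\|M_{ij}-I\|\le1/2$ in operator norm and $\|M_{ij}-I\|_F\lesssim s$. For square matrices, $I-XY$ and $I-YX$ have the same rank. Therefore $T_3M_{13}^{-1}T_1^\top\equiv I$. Multiplying on the left by $T_2^\top$ gives $T_2^\top\equiv M_{23}M_{13}^{-1}T_1^\top$. Substituting this in $T_1^\top T_2\equiv M_{12}$ gives
\[
T_1^\top T_1\equiv M_{12}\big(M_{13}M_{23}^{-1}\big)^\top .
\]
The right side is within $O(s)$ of $I$ in Frobenius norm. By Weyl's inequalities, the eigenvalues $\lambda_i$ of $T_1^\top T_1$ satisfy $\sum_i\min((\lambda_i-1)^2,1)\lesssim s^2$.

Write $T_1^\top=YO$, with $Y=(T_1^\top T_1)^{1/2}$ and $O$ orthogonal. Let $\Pi'$ project onto the eigenvectors with $|\lambda_i-1|\le1/2$, so that its corank is $O(s^2)$. Inverting $Y$ on the range of $\Pi'$, we have
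\[
\Pi'(Ou-\xi)=Y^{-1}\Pi'(T_1^\top u-\xi)+(Y^{-1}-I)\Pi'\xi .
\]
The first term is $O(s)$ on $\Omega_1$, and the second has second moment $O(s^2)$. Markov's inequality completes the proof.
\end{proof}

We can now conclude. The property $\Fit(m,1/2)$ holds for $m\ge d$, with $\Pi=0$. Combine Lemma~\ref{lem:boost}, for $\alpha=0.01$, with Lemma~\ref{lem:contract}, for a small absolute $\theta$. We find that $\Fit(m,1/2)$ implies $\Fit(m/2,1/2)$ whenever $m\ge C_1\sigma^2$, for an absolute $C_1\ge1$. By iteration $\Fit(C_1\sigma^2,1/2)$ holds. One more use of Lemma~\ref{lem:boost} gives $\Fit(m,\alpha)$ with $m\lesssim_\alpha\sigma^2$.

Fix $x_2$ for which the conditional probability over $x_1$ is at least $1-\alpha$. Then $p\mapsto O(p-f(x_2))+x_2$ is the required isometry. The bound on $H$ is obtained as in \eqref{eq:H}. \qed

\subsection{Proof of Proposition~\ref{prp:linear}}

We first show that $D$ is nearly a monotone function of $t$. We then show that this function is nearly affine, and finally we obtain the rate.

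\begin{lem}\label{lem:link}
Suppose that $\viol(f)\le\eta$. Then $D$ has no atom of mass above $\sqrt\eta$. Moreover, $-D=h(\tau)$ almost surely, where $h$ is nondecreasing, $\tau=\tau(x,y)$ has the same law as $t$, and
\[
\E|\bar\tau-\bar t|\lesssim_\delta\eta\qquad\text{for every }\delta\in(0,1/4].
\]
Here the bar denotes truncation to the interval $I_\delta$.
\end{lem}

\begin{proof}
An atom of mass $p$ produces ties with probability at least $p^2$, which proves the first claim.

Order the pairs $(x,y)$ by $-D$, breaking ties by $t$. Let $V(x,y)$ be the probability that an independent pair precedes $(x,y)$. Then $V$ is symmetric and uniform on $[0,1]$, and $-D$ is almost surely a nondecreasing function of $V$. Set $\tau=\Phi^{-1}(V)$ and $U=\Phi(t)$. It suffices to prove that
\begin{equation}\label{eq:link-goal}
\int_\delta^{1-\delta}\Pb\big(\{V\le v\}\,\triangle\,\{U\le v\}\big)\,dv\lesssim_\delta\eta .
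\end{equation}
For quadruple comparisons this is immediate, because then $\E|V-U|\le\eta$.

For triples, let $R(x,y)$ be the probability that $(x,z)$ precedes $(x,y)$. Given $x$, it is uniform, and $\E|R-U|\le\eta$, as in the Diaconis--Graham inequality \cite{DG}. Define
\[
M_x(u)=\mu\big(\{R(x,\cdot)\le u\}\,\triangle\,\{U(x,\cdot)\le u\}\big),\qquad a_v(x)=\mu\{V(x,\cdot)\le v\}.
\]
The function $M_x$ is $2$-Lipschitz, $\E\int M_x\le\eta$, and $\E a_v=v$. Up to null sets, $\{V\le v\}=\{R\le a_v(x)\}$. So
\[
m(v):=\Pb\big(\{V\le v\}\,\triangle\,\{U\le a_v(x)\}\big)=\E M_x(a_v(x)).
\]

We claim that
\begin{equation}\label{eq:anchor}
\E|a_v-v|\lesssim_\delta m(v),\qquad v\in[\delta,1-\delta].
\end{equation}
Let $\hat a$ be the truncation of $a_v$ to $[\delta/2,1-\delta/2]$. By the symmetry of $V$, the events $\{U\le a_v(x)\}$ and $\{U\le a_v(y)\}$ differ with probability at most $2m(v)$. Condition on $U=u$, apply \eqref{eq:gap} to $\one\{a_v\ge u\}$, and integrate over $u\in[\delta/2,1-\delta/2]$. This gives $\E|\hat a(x)-\hat a(y)|\lesssim_\delta m(v)$. Hence $\eps:=\E|\hat a-b|\lesssim_\delta m(v)$ for a median $b$ of $\hat a$.

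If $b\in[3\delta/4,1-3\delta/4]$, then $|a_v-b|\le4|\hat a-b|/\delta$, and \eqref{eq:anchor} follows. If $b<3\delta/4$, then $a_v\le b+2|\hat a-b|$. Since $\E a_v\ge\delta$, this forces $\eps\ge\delta/8$, and \eqref{eq:anchor} is trivial. The remaining case is symmetric.

Next, for $\kappa\in(0,1)$, let $M_x^\kappa(v)=\sup_u\{M_x(u)-\kappa|u-v|\}$. For $\lambda>0$, the set $\{M_x^\kappa>\lambda\}$ is covered by the components of $\{M_x>\lambda\}$, each dilated by the factor $2/\kappa$ about its center. So $\int M_x^\kappa\le(2/\kappa)\int M_x$. Since $M_x(a_v)\le M_x^\kappa(v)+\kappa|a_v-v|$, we obtain
\[
\int_\delta^{1-\delta}m(v)\,dv\le\frac{2\eta}\kappa+\kappa\int_\delta^{1-\delta}\E|a_v-v|\,dv .
\]
By \eqref{eq:anchor}, the last term can be absorbed on the left when $\kappa$ is small in terms of $\delta$. The integrand in \eqref{eq:link-goal} is at most $m(v)+\E|a_v-v|$, so \eqref{eq:link-goal} follows.
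\end{proof}

By a \emph{normalization} we mean a kernel $K=(\beta-D)/\lambda$ with $\lambda>0$. It has rank at most $d+2$. We write $K=h(\tau)$, changing $h$ by the same affine map. In the rest of this subsection we consider a sequence of dimensions and embeddings with $\eta\to0$. We suppress the index and pass freely to subsequences, so either $d$ is constant or $d\to\infty$. By Lemma~\ref{lem:link}, $\tau-t\to0$ in probability.

\begin{lem}\label{lem:qualitative}
Along a subsequence, there are normalizations such that $K-t\to0$ in probability.
\end{lem}

\begin{proof}
It suffices to make $h$ converge pointwise to an affine function with positive slope.

\medskip\noindent{\bf Constant $d$.}
Since $D$ has no large atom, we may take $K=-D/\lambda$ with $h(0)=-1$. Fix $s\in(-\sqrt d,0)$. With positive probability, $t(x,y)<s$, $t(x,z)>0$ and $t(y,z)>0$. Eventually the same is true with $\tau$ in place of $t$, and the triangle inequality then gives $h(s)\ge-4$. By Helly's selection theorem, $h$ converges to a bounded nondecreasing function $h_\infty$, and $K\to h_\infty(t)$ in probability.

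The kernel $h_\infty(t)$ has rank at most $d+2$, because its minors of order $d+3$ vanish almost surely. If it were constant it would equal $-1$, and in the limit we would obtain $d+2$ equidistant points in $\R^d$, which is impossible. Being monotone and nonconstant, it has a nonzero component of degree $1$, which accounts for rank $d$. A component of degree $k\ge2$ would add $N_k\ge5$ to the rank. So $h_\infty$ is affine, with positive slope.

\medskip\noindent{\bf Growing $d$: a bound on the tails of $h$.}
Let $T_0$ be a large absolute constant. Since $D$ has no large atom, we may normalize so that $h(0)=0$ and $h(T_0)-h(-T_0)=1$. Fix $T\ge T_0$, and let $v_T=1+\E[h(t)^2\one\{|t|\le T\}]$.

Apply Lemma~\ref{lem:restrict} to $K$, with $\cG=\{|\tau|\le T\}$ and $\delta=2e^{-T^2/2}$. Take $G$ to be a set of $x$ on which $\tau(x,\cdot)-t(x,\cdot)\to0$ in probability, uniformly. We obtain sets $A$ and $\Omega$, with $\mu(\Omega)\ge0.95$, such that
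\begin{equation}\label{eq:tamed}
\E[K^2\one_\Omega(y)]\lesssim v_T .
\end{equation}
Here, and in the rest of this proof, $x$ is uniform in $A$. We still have $\tau-t\to0$ in probability, and $t$ has its usual law. By \eqref{eq:transport}, $x=x'+\zeta$, where $x'\sim\mu$ and eventually $\E\|\zeta\|^2\lesssim e^{-T^2/4}d$. We take $(x,x')$ independent of $y$, and let $t'=t(x',y)$. This variable is independent of $(x,x')$, and it is also independent of $y$. Moreover, $\E(t-t')^2\lesssim e^{-T^2/4}$.

Take first $T=T_0$. The event $\|\zeta\|^2\le d/1000$ has probability at least $1/2$. On this event, $|t-t'|>0.05s$ has conditional probability at most $2e^{-1.25s^2}$. Hence, for every fixed large $s$, eventually
\[
\Pb(\tau>s,\ y\in\Omega)\ge0.45\,\Pb(t'>1.1s)-2e^{-1.25s^2}-o(1)\ge e^{-0.61s^2}.
\]
By \eqref{eq:tamed}, $\limsup h(s)^2\lesssim e^{0.61s^2}$, and the same holds at $-s$. So we may assume that $h$ converges pointwise to a finite function $h_\infty$. Also, $\limsup v_T\lesssim e^{0.12T^2}$ for every $T\ge T_0$.

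\medskip\noindent{\bf Growing $d$: the limit is affine.}
Let $\gamma$ be the standard normal law. Let $\psi$ be Lipschitz, compactly supported, and orthogonal to the affine functions in $L^2(\gamma)$. Its projection onto the affine functions under the law of $t'$ tends to $0$. So \eqref{eq:rank} and \eqref{eq:tamed} give $\E[K\one_\Omega\psi(t')]\to0$. Therefore
\[
\limsup|\E[K\one_\Omega\psi(t)]|\lesssim_\psi e^{0.06T^2}e^{-T^2/8}.
\]
By \eqref{eq:tamed} and convergence in probability, we may replace $K$ by $h_\infty(t)$ on the left. We may then replace $t$ by $t'$, at a cost that tends to $0$ as $T\to\infty$. This is because $h_\infty\psi$ can be approximated in $L^1(\R)$ by Lipschitz functions, and both $t$ and $t'$ have densities at most $1$. The resulting expectation is $\mu(\Omega)\,\E[(h_\infty\psi)(t')]$.

Letting $T\to\infty$, we find that $\int h_\infty\psi\,d\gamma=0$ for every such $\psi$. So the monotone function $h_\infty$ is affine, and its slope is $1/(2T_0)$.
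\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:linear}]
We may assume that $\delta\le\min(\delta_{0.1},10^{-3})$. Let $\omega$ be the infimum of the numbers $s$ such that some normalization satisfies $\Pb(|K-t|>s)\le\delta$. If the proposition fails, there is a sequence with $\eta\to0$ and $\omega/\eta\to\infty$. By Lemma~\ref{lem:qualitative}, we may assume that $\omega\to0$.

Rescale $f$ so that $K=(\beta-D)/(2\sqrt d)$ satisfies $\Pb(|K-t|>2\omega)\le\delta$. Since $t$ has a bounded density, the affine map relating this normalization to that of Lemma~\ref{lem:qualitative} tends to the identity. By monotonicity, $h(s)-s\to0$ uniformly on each $I_{\delta'}$.

Choose $\rho$ with $\rho/\eta\to\infty$ and $\rho/\omega\to0$. By Lemma~\ref{lem:link}, $|\tau-t|\le\rho$ with probability $1-o(1)$. By monotonicity again, $\E[(h(t+\rho)-h(t-\rho))\one\{t\in I_{\delta'}\}]\lesssim_{\delta'}\rho$. Hence, with $r(s)=(h(s)-s)/\omega$,
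\begin{equation}\label{eq:r}
(K-t)/\omega=r(t)+o_P(1),
\end{equation}
and eventually $\Pb(|r(t)|\le3)\ge0.9$. We will find affine functions $\ell$ with bounded coefficients such that $r(t)-\ell(t)=o_P(1)$. Then $K=t+\omega\ell(t)+o_P(\omega)$, so another normalization is within $o_P(\omega)$ of $t$. This contradicts the definition of $\omega$.

We take $\ell$ to be the Huber regression fit. That is, $\ell$ minimizes $\E[\varrho(r(t)-\ell(t))-\varrho(r(t))]$, where $\varrho'$ is truncation to $[-1,1]$. Put $\psi=\varrho'(r-\ell)$. Then
\begin{equation}\label{eq:huber}
|\psi|\le1,\qquad\E\psi(t)=\E[t\psi(t)]=0,\qquad\psi^2\le\psi\cdot(r-\ell).
\end{equation}
We show below that $r(t)$ is tight. This makes the objective uniformly coercive, so $\ell$ has bounded coefficients. It then remains to prove that $\E\psi(t)^2\to0$.

Apply Proposition~\ref{prp:metric} with $\alpha=0.1$ and $\sigma=4\omega\sqrt d$. With $w=f-\Pi f$ and $a(x)=(\beta/2-\|f(x)\|^2)/(2\sqrt d)$, we have
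\begin{equation}\label{eq:decomp}
K-t=\frac{H(x,y)+\ip{w(x)}{w(y)}}{\sqrt d}+a(x)+a(y).
\end{equation}

\medskip\noindent{\bf Growing $d$.}
By \eqref{eq:r} and \eqref{eq:decomp}, $r(t)=F+B+o_P(1)$ on $\Omega\times\Omega$, where $F=H/(\omega\sqrt d)$ and $B$ collects the other terms. Set $F=B=0$ outside $\Omega\times\Omega$. Then $\|F\|_2\lesssim1$ and $F$ has rank at most $2d$, while $B$ has rank $O(\omega^2d)+2=o(d)$. By Lemma~\ref{lem:independent}, for fixed $M\ge8$,
\[
0.9\,\Pb(|B|>M)\le\Pb(|B|>M,\ |r(t)|\le3)+o(1)\le\Pb(|F|>M-4)+o(1)\lesssim M^{-2}+o(1).
\]
So $B$ is tight, and by \eqref{eq:marginal} so is $r(t)$. Now use \eqref{eq:marginal} and \eqref{eq:huber} on the event $\{(x,y)\in\Omega\times\Omega,\ |B|\le M\}$. This gives
\[
0.8\,\E\psi(t)^2\le\E[\psi(t)(F-\ell(t))\one_{\Omega\times\Omega}]+\E[\psi(t)B\one\{|B|\le M\}]+O(1/M)+o(1).
\]
The first term on the right tends to $0$ by \eqref{eq:rank}, and the second by Lemma~\ref{lem:independent}. Since $M$ is arbitrary, $\E\psi(t)^2\to0$.

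\medskip\noindent{\bf Constant $d$.}
Here constants may depend on $d$. Eventually $\Pi=I$, so $w=0$ and $H=\ip{e(x)}y+\ip x{e(y)}+\ip{e(x)}{e(y)}$, where $e(x)=f(x)-x$ is $O(\omega)$ on $\Omega$. By \eqref{eq:decomp}, $a(x)+a(y)=O(\omega)$ on $\Omega\times\Omega$, outside a set of measure $\delta$. After removing measure at most $2\sqrt\delta$ from $\Omega$, we have $a=O(\omega)$ on $\Omega$ and $\mu(\Omega)\ge0.8$. Then $K-t=O(\omega)$ on all of $\Omega\times\Omega$. By \eqref{eq:marginal} and \eqref{eq:r}, both $r(t)$ and $(K-t)/\omega$ are bounded by a constant with probability $1-o(1)$.

For every $y$, the symmetry of $t$ and its density bound show that
\[
|\ip x{e(y)}/\sqrt d+a(y)|\ge0.1\,\|e(y)\|/\sqrt d+|a(y)|
\]
for $x$ in a set of measure at least $0.4$. For $y$ outside a set of measure $o(1)$, one such $x$ lies in $\Omega$ and has $K-t=O(\omega)$. Then \eqref{eq:decomp} gives $\|e(y)\|+|a(y)|=O(\omega)$. Replacing $e$ and $a$ by $0$ on the exceptional set, we obtain $r(t)=F+o_P(1)$ with the bounded kernel
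\[
F=\frac{\ip{e(x)}y+\ip x{e(y)}}{\omega\sqrt d}+\frac{a(x)+a(y)}\omega .
\]
Each term of $F$ is affine in one of the two variables, so $\E[\psi(t)F]=0$. By \eqref{eq:huber}, $\E\psi(t)^2\to0$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:threshold}}\label{sec:proof-threshold}

It remains to control the bad subspace. As in \cite{AC}, we use regular simplexes, but we only need their edges to be accurate on average.

Let $\alpha'$ be a small absolute multiple of $\alpha$. Let $\delta\le\delta_{\alpha'}$ be so small that $\Pb(t\ge1)\ge2\delta$ for all $d$. Apply Proposition~\ref{prp:linear} with this $\delta$, and then Proposition~\ref{prp:metric} with $\alpha'$. We get $\Pi$, $\Omega$ and $H$, with $\Pi$ of corank $k\lesssim_\alpha\eta^2d$. If $k=0$ we are done, so assume $k\ge1$. Let $w=f-\Pi f$ and $K=(\beta-D)/(2\sqrt d)=h(\tau)$.

\medskip\noindent{\bf A good edge length.}
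For small $\eta$ we have $\Pb(|K-t|>1)\le\delta$, and $\tau$ has the law of $t$. Hence $h(1)-h(-1)\lesssim_\alpha1$. We combine the Hardy--Littlewood maximal inequality for the measure $dh$ on $[-1,1]$ with Lemma~\ref{lem:link} and Markov's inequality. They give $t_*\in[0,1/2]$ such that $|h(s)-h(t_*)|\lesssim_\alpha|s-t_*|$ for $|s|\le1$, and
\[
\E_*\min(|\tau-t_*|,1/2)\lesssim_\alpha\eta,\qquad\E_*[H^2\one_{\Omega\times\Omega}]\lesssim_\alpha\eta^2d .
\]
Here the star denotes conditioning on $t=t_*$. It follows that $\E_*\min(|K-h(t_*)|,1)\lesssim_\alpha\eta$.

\medskip\noindent{\bf A random simplex.}
Let $N=\lfloor d/2\rfloor$. Take points $x_1,x_1',\dots,x_N,x_N'\in\Sp$ with $t=t_*$ for every two of them, and apply a uniformly random rotation. Every pair then has the law of $(x,y)$ given $t=t_*$. Let $z_i=w(x_i)-w(x_i')$. For $i\ne j$, \eqref{eq:decomp} shows that $\ip{z_i}{z_j}$ is the alternating sum of $\sqrt d\,(K-h(t_*))-H$ over the four pairs in $\{x_i,x_i'\}\times\{x_j,x_j'\}$. Hence
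\begin{equation}\label{eq:orthogonal}
\E\big[\min(|\ip{z_i}{z_j}|,\sqrt d)\,\one\{x_i,x_i',x_j,x_j'\in\Omega\}\big]\lesssim_\alpha\eta\sqrt d .
\end{equation}

Let $R=Mk\eta\sqrt d$, with $M$ large in terms of $\alpha$. Since $k\eta\lesssim_\alpha\eta^3d$, we have $R\le\sqrt d$ when $\eta\le cd^{-1/3}$ and $c$ is small. This is where the threshold enters. Let $\Lambda$ be the set of $i$ such that $x_i,x_i'\in\Omega$ and $\|z_i\|^2\ge R$. The Gram matrix of the vectors $z_i/\|z_i\|$, $i\in\Lambda$, has trace $|\Lambda|$ and rank at most $k$. So the sum of its squared entries is at least $|\Lambda|^2/k$, which is Welch's bound \cite{We}. Thus
\[
\frac{|\Lambda|^2}k\le N+\frac1R\sum_{i,j\in\Lambda,\ i\ne j}\min(|\ip{z_i}{z_j}|,R).
\]
Let $p=\Pb(1\in\Lambda)$. Taking expectations and using \eqref{eq:orthogonal}, we get $p^2\lesssim_\alpha k/N+1/M\lesssim_\alpha\eta^2+1/M$. For $M$ large and $c$ small this gives $p\le\alpha'$, and therefore
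\[
\Pb_*\big(\|w(x)-w(y)\|^2\ge R\big)\le3\alpha'.
\]

\medskip\noindent{\bf Conclusion.}
The Gaussian kernel is positive definite. So $1-\exp(-\alpha'\|w(x)-w(y)\|^2/R)$ equals $\|g(x)-g(y)\|^2$ for a bounded map $g$ into a Hilbert space. Its expectation given $t=t_*$ is at most $4\alpha'$. By \eqref{eq:gap}, its unconditional expectation is $O(\alpha')$. Hence there is a point $w_0$ such that $\|w(x)-w_0\|^2\le R/\alpha'$ outside a set of measure $O(\alpha')$. Finally,
\[
f(x)-w_0-x=\Pi(f(x)-x)+(w(x)-w_0)-(x-\Pi x),
\]
and $\E\|x-\Pi x\|^2=k$. Outside a set of measure $\alpha$, the norm of this vector is $\lesssim_\alpha\eta\sqrt d+\eta^{3/2}d^{3/4}$. Dividing by $\sqrt d$ returns us to the unit sphere. \qed

\subsection{Proof of Theorem~\ref{thm:sample}}

We convert an embedding of the sample into an embedding of the sphere, a little mass at a time, in the manner of the sampling arguments of \cite{GGR}. Below, ``polynomial'' means polynomial in $d/\eta$, with $\alpha$ fixed.

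We use a theorem of Goldberg and Jerrum \cite{GJ}. It concerns a family of sets defined by a first-order formula over the reals. If the formula has a bounded number of quantifier blocks, polynomially many variables and parameters, at most exponential length, and atoms of bounded degree, then the family has polynomial VC dimension.

We may assume that $\eta\le1/10$. Let $\pi_n$ be the empirical distribution of the pairs $(x_i,p_i)$, and let $\pi_f$ be the law of $(x,f(x))$. Take any one of the three continuum upper bounds, with parameters $3\eta$ and $\alpha/3$. It says that if $\viol(f)\le3\eta$, then some member of a certain family $\cS$ of subsets of $\Sp\times\R^d$ has $\pi_f$-measure at least $1-\alpha/3$. For instance, $\cS$ may consist of the sets $\{(x,p):\|Sp-x\|\le\eps_0\}$, with $\eps_0$ fixed and $S$ a similarity. In each case $\cS$ is defined by polynomially many inequalities of bounded degree, with $O(d^2)$ parameters. We must find a member of $\cS$ with $\pi_n$-measure at least $1-\alpha$.

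Let $N$ be a large polynomial. For $z_1,\dots,z_N\in\Sp\times\R^d$, let $\Psi_1$ indicate that the triple $(z_1,z_2,z_3)$ is violated. Let $\Psi_2$ indicate that some member of $\cS$ contains at least $(1-2\alpha/3)N$ of the $z_i$. Set $\Psi=\Psi_1+10\eta\Psi_2$ and $J(\pi)=\int\Psi\,d\pi^N$. We claim that, with probability at least $1-e^{-\sqrt n}$,
\begin{equation}\label{eq:transfer}
\text{for all $p_1,\dots,p_n$ there is an embedding $f$ with }J(\pi_f)\le J(\pi_n)+\eta .
\end{equation}

This suffices. Suppose that no member of $\cS$ has $\pi_n$-measure at least $1-\alpha$. The VC inequality gives $\int\Psi_2\,d\pi_n^N\le1/10$, so $J(\pi_n)\le2\eta$ and $J(\pi_f)\le3\eta$. In particular $\viol(f)\le3\eta$. The continuum bound then gives $\int\Psi_2\,d\pi_f^N\ge1/2$, so $J(\pi_f)\ge5\eta$, a contradiction.

To prove \eqref{eq:transfer}, let $\eps=\eta/(10N)$. A \emph{section} of $\Psi$ is a function of one argument obtained by fixing the other $N-1$. For a probability measure $\pi$, let $g_\pi$ be the mean section, where the free position is uniform and the other arguments are iid from $\pi$. By the VC inequality there is a polynomial $M$ such that every $g_\pi$ is uniformly within $\eps$ of an average $g$ of $M$ sections.

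Consider the sets $\{x:\min_pg(x,p)\le s\}$, for all such averages $g$ and all $s$. They are defined by an existential quantifier over $p$, followed by a universal quantifier over $M$ members of $\cS$. So they have polynomial VC dimension. Hence, with probability at least $1-e^{-\sqrt n}$, every such $g$ satisfies
\[
\int\min_pg(x,p)\,d\mu(x)\le\frac1n\sum_i\min_pg(x_i,p)+\eps .
\]
Work on this event, and fix $p_1,\dots,p_n$. Given $\pi$, choose $g$ as above and let $\phi(x)$ be a semialgebraic choice of a minimizer of $g(x,\cdot)$. Then $\int g_\pi\,d(\pi_\phi-\pi_n)\le3\eps$.

Start from $\pi=\pi_n$, and repeat $L$ times the update $\pi\leftarrow\pi+(\pi_\phi-\pi_n)/L$, choosing $\phi$ afresh each time. Every iterate is a probability measure, and each update increases $J$ by at most $3N\eps/L+O(N^2/L^2)$. For large $L$ we end with a measure $L^{-1}\sum_l\pi_{\phi_l}$ at which $J$ is at most $J(\pi_n)+\eta/2$.

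Finally, partition $\Sp$ into cells so small that $N$ independent points fall in distinct cells with probability at least $1-\eta/4$. On each cell let $f$ equal $\phi_l$, with $l$ drawn uniformly and independently. The expectation of $J(\pi_f)$ is at most $J(\pi_n)+\eta$, which proves \eqref{eq:transfer}. \qed

\section{Discussion}\label{sec:discussion}

The uniqueness theorems of \cite{KL,AC,CA} say that perfect ordinal agreement implies a similarity. On the sphere, we have found that this conclusion is stable up to a fraction of order $d^{-1/3}$ of flawed comparisons, and no further. In high dimension, what a fixed high level of agreement certifies is an affine relation. Several questions remain.
\begin{itemize}
\item Our proofs use the symmetry of the sphere. What is the tolerance for anisotropic distributions, or for general domains?
\item Some of our constants come from compactness, and we made no attempt to optimize the exponent in Theorem~\ref{thm:sample}. How small can the sample be?
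\item The theorems apply to every embedding that fits the data well, but they give no way to compute one. Can this be done efficiently when the flaws are adversarial?
\end{itemize}

\end{document}
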